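\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Depth of powers via noncrossing diagrams]{Depth of powers of binomial edge ideals via noncrossing diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ene--Rinaldo--Terai formula for the depth of the powers of Cohen-Macaulay binomial edge ideals of closed graphs and of their initial ideals.
\end{abstract}

\subjclass[2020]{13C15, 13D02, 05E40}
\keywords{Binomial edge ideals, closed graphs, depth function, noncrossing diagrams}
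\maketitle

\section*{Introduction}

A binomial edge ideal is generated by those $2$-minors of a generic $2\times n$ matrix whose pairs of columns are the edges of a given graph. These ideals go back to \cite{HHHKR} and \cite{Oh}. The graphs for which the minors form a lexicographic Gr\"obner basis are called closed, and the closed graphs with Cohen-Macaulay binomial edge ideal were determined in \cite{EHH}.

Powers of binomial edge ideals were considered later. Their regularity is studied in \cite{JKS}, and they are compared with symbolic powers in \cite{EH}. Ene, Rinaldo and Terai \cite{ERT} found the whole depth function for closed graphs with Cohen-Macaulay binomial edge ideal. More recent work gives the limit depth for generalized binomial edge ideals of paths \cite{SZ} and the depth function for complete multipartite graphs \cite{WLW}.
\medskip

Let $K$ be any field and $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. For a simple graph $G$ on $[n]$, we write the edges as $ij$, always with $i<j$. The binomial edge ideal $J_G\subset S$ is generated by the minors $f_{ij}=x_iy_j-x_jy_i$ with $ij\in E(G)$. Initial ideals are taken in the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$.

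In Theorem~\ref{thm:main} we reprove the depth formula \cite[Theorem 2.1]{ERT} for $S/J_G^k$ and $S/\ini_<(J_G^k)$. The original proof, which is the only one we know of, has three stages. Complete graphs are treated first, by an argument of Huneke and a theorem of Trung \cite{Tr}. Disjoint unions of complete graphs come next, by the results of \cite{HTT} on powers of sums. Finally the cliques are glued together by linear forms, which have to be shown to form a regular sequence modulo every power. The proof also relies on the equalities $J_G^k=J_G^{(k)}$ and $\ini_<(J_G^k)=(\ini_<J_G)^k$, which come from \cite{EH}.

None of these steps or results is needed here, and all that we quote about binomial edge ideals concerns the first power. We order the products of the $f_{ij}$ and add them to $J_G^k$ one at a time. Every nonzero factor of the resulting filtration is the Cohen-Macaulay ring of a graph obtained from $G$ by deleting the vertices that lie strictly between the ends of at most $k-1$ edges. Taking initial ideals gives the analogous filtration of $S/\ini_<(J_G^k)$. For connected $G$ this leads to
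\[
\depth\frac{S}{J_G^k}=\depth\frac{S}{\ini_<(J_G^k)}=n+1-\mu,
\]
where $\mu$ is the largest number of vertices that can be deleted in this way.

The tools are classical. Filtering the quotient by a power of an ideal with cyclic modules is the method of Huneke's weak $d$-sequences \cite{Hu} and Raghavan's quadratic sequences \cite{Ra}, and it was applied to binomial edge ideals in \cite{JKS}. Noncrossing products of $2$-minors are the Rumer--Teller--Weyl basis of invariant theory \cite{RTW}; related bases, which allow unmatched letters, appear in \cite{FK}. Lemma~\ref{lm:unique} is a form of the usual rule for matching parentheses. The Betti number that detects the depth is extremal in the sense of \cite{BCP}, and for the first power such numbers were studied in \cite{AH}. Our contribution is the filtration of Lemma~\ref{lm:filtration}, with the exact description of its factors.

Section~\ref{S:Prelim} collects the facts that we quote. Section~\ref{S:Depth} contains the proof, together with its extension to disconnected graphs. In Section~\ref{S:Reg} we record what the same argument says about regularity.

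\section{Preliminaries}\label{S:Prelim}

A graph $G$ on $[n]$ is \emph{closed} (with respect to its labeling) if any two distinct edges with the same smaller end, or with the same larger end, lie in a triangle. Closed graphs will always carry such a labeling. By \cite[Theorem 1.1]{HHHKR}, the condition is equivalent to $\ini_<(J_G)=I_G$, where
\[
I_G=(x_iy_j: ij\in E(G)).
\]
We call $G$ an \emph{$r$-chain} if its maximal cliques are the intervals $[a_s,a_{s+1}]$, $1\leq s\leq r$, for some integers $1=a_1<\cdots<a_{r+1}=n$. An $r$-chain is connected and closed.

\begin{Theorem}[{\cite[Theorem 3.1 and the formula after Corollary 3.4]{EHH}}]\label{th:EHH}
Let $G$ be a connected closed graph on $[n]$, $n\geq2$. Then $J_G$ is Cohen-Macaulay if and only if $G$ is an $r$-chain for some $r$. In this case $S/J_G$ and $S/I_G$ are both Cohen-Macaulay, with Hilbert series
\[
\frac{\prod_{s=1}^r\bigl(1+(a_{s+1}-a_s)z\bigr)}{(1-z)^{n+1}}.
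\]
\end{Theorem}

All modules below are finitely generated graded $S$-modules, and $\beta_{i,j}(M)=\dim_K\Tor_i^S(M,K)_j$. We use two standard facts. First, let $M$ be Cohen-Macaulay of dimension $d$, with Hilbert series $(h_0+\cdots+h_\rho z^\rho)/(1-z)^d$ and $h_\rho\neq0$. Put $p=2n-d$. Then
\begin{equation}\label{eq:CM}
\pd M=p,\qquad \reg M=\rho,\qquad \beta_{p,p+\rho}(M)=h_\rho>0.
\end{equation}
One sees this by extending $K$ and reducing modulo a linear system of parameters, after which the last Koszul homology is the socle. The second fact is the following.

\begin{Lemma}\label{lm:corner}
Suppose that $M$ has a finite filtration whose factors $M_t$ satisfy $\pd M_t\leq p$ and $\reg M_t\leq\rho$. Then $\pd M\leq p$, $\reg M\leq\rho$, and
\[
\beta_{p,p+\rho}(M)=\sum_t\beta_{p,p+\rho}(M_t).
\]
\end{Lemma}

\begin{proof}
It suffices to treat an exact sequence $0\to M_1\to M\to M_2\to0$. All three claims follow from the long exact sequence of $\Tor$, the last one because $\Tor_{p+1}^S(M_2,K)=0$ and $\Tor_{p-1}^S(M_1,K)_{p+\rho}=0$.
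\end{proof}

\section{Depth of powers}\label{S:Depth}

Our goal is the following theorem.

\begin{Theorem}[Ene, Rinaldo, Terai]\label{thm:main}
Suppose that $G$ is a connected closed graph on $[n]$ and that $J_G$ is Cohen-Macaulay. Number its maximal cliques $F_1,\ldots,F_r$ so that the integers $d_j=|F_j|-1$ satisfy $d_1\geq\cdots\geq d_r\geq1$. Then:
\begin{itemize}
\item[(a)] $\displaystyle\depth\frac{S}{J_G^k}=\depth\frac{S}{\ini_<(J_G^k)}=n-\sum_{j=1}^{k-1}d_j+k$ for $1\leq k\leq r$;
\item[(b)] $\displaystyle\depth\frac{S}{J_G^k}=\depth\frac{S}{\ini_<(J_G^k)}=r+2$ for $k\geq r+1$.
\end{itemize}
\end{Theorem}

The proof rests on two lemmas. They use only that $\ini_<f_{ij}=x_iy_j$ for each edge $ij$, and the following consequence of Theorem~\ref{th:EHH}:
\begin{itemize}
\item[$(*)$] the maximal cliques of $G$ are intervals, and any two of them share at most one vertex.
\end{itemize}

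A \emph{diagram} is a finite multiset $D$ of edges of $G$, and $|D|$ is its size, counted with multiplicity. We picture the edges as arcs over the points $1,\ldots,n$ of a line. The edge $ij$ has \emph{length} $j-i$ and \emph{covers} the vertices $v$ with $i<v<j$. For such $v$, both $iv$ and $vj$ are edges of $G$, by $(*)$. Two edges $hj$ and $il$ \emph{cross} if $h<i<j<l$. Let $W(D)$ be the set of vertices covered by some edge of $D$, and put
\[
f_D=\prod_{ij\in D}f_{ij},\qquad m_D=\prod_{ij\in D}x_iy_j,\qquad Q_D=(x_v,y_v: v\in W(D)).
\]
Thus $m_D=\ini_<f_D$. A pair $(D,w)$ is \emph{standard} if $D$ is a noncrossing diagram and $w$ is a monomial outside $I_G+Q_D$.

\begin{Lemma}\label{lm:unique}
A standard pair $(D,w)$ is determined by the monomial $u=wm_D$.
\end{Lemma}

\begin{proof}
If $u\notin I_G$, then $D=\emptyset$ and $w=u$. Otherwise, fix a shortest edge $ij$ of $G$ such that $x_iy_j\mid u$. It is enough to show that $ij\in D$. Indeed, removing one copy of $ij$ from $D$ then gives a standard pair with monomial $u/(x_iy_j)$, and we conclude by induction on $\deg u$.

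By the choice of $ij$, neither $x_v$ nor $y_v$ divides $u$ when $i<v<j$. Suppose that $ij\notin D$. If $x_i\nmid w$, then $D$ contains an edge $il$, and necessarily $l>j$. This edge covers $j$, so $y_j\nmid w$. Symmetrically, if $y_j\nmid w$, then $D$ contains an edge $hj$ with $h<i$, and so $x_i\nmid w$. Since $w\notin I_G$, one of the two cases occurs, and therefore both do. But then $D$ contains the crossing edges $hj$ and $il$, a contradiction.
\end{proof}

Define the \emph{weight} of $D$ to be $\sum_{ij\in D}\sqrt{j-i}$. List all the diagrams as $D_0=\emptyset,D_1,D_2,\ldots$ by increasing size, and those of equal size by decreasing weight, breaking ties arbitrarily. Put
\[
L_t=(f_{D_q}:q\geq t)\subseteq S.
\]

\begin{Lemma}\label{lm:filtration}
Let $D=D_t$. If $D$ has a crossing, then $L_t=L_{t+1}$. Otherwise,
\[
\frac{L_t}{L_{t+1}}\cong\frac{S}{J_G+Q_D}(-2|D|)
\quad\text{and}\quad
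\frac{\ini_<L_t}{\ini_<L_{t+1}}\cong\frac{S}{I_G+Q_D}(-2|D|).
\]
\end{Lemma}

\begin{proof}
Suppose that $hj,il\in D$ with $h<i<j<l$. The maximal cliques containing these two edges share $i$ and $j$, so they coincide by $(*)$. Hence all the minors in the Pl\"ucker relation
\[
f_{hj}f_{il}=f_{hi}f_{jl}+f_{hl}f_{ij}
\]
correspond to edges of $G$. Both pairs of edges on the right have smaller weight than the pair on the left. This is clear for the first pair. For the second it follows from the strict concavity of the square root, since the total length is unchanged and $hl$ is longer than both $hj$ and $il$. Thus $f_D\in L_{t+1}$, which proves the first claim.

Now let $D=D_t$ be arbitrary. If $ij\in D$ covers $v$, then
\[
x_vf_{ij}=x_if_{vj}+x_jf_{iv},\qquad y_vf_{ij}=y_if_{vj}+y_jf_{iv}.
\]
Shortening an edge of $D$, or adding an edge to $D$, produces a later diagram. This gives the first of the inclusions
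\begin{equation}\label{eq:ann}
(J_G+Q_D)f_D\subseteq L_{t+1},\qquad (I_G+Q_D)m_D\subseteq\ini_<L_{t+1}.
\end{equation}
The second follows from it because $I_G+Q_D\subseteq\ini_<(J_G+Q_D)$. For the same reason, the monomials outside $I_G+Q_D$ span $S/(J_G+Q_D)$ over $K$. Therefore $L_t/L_{t+1}$ is spanned by the set
\[
B_t=\{wf_{D_t}:(D_t,w)\text{ is standard}\},
\]
which is empty if $D_t$ has a crossing.

In any fixed degree $L_q$ vanishes for large $q$, so $\bigcup_{q\geq t}B_q$ spans $L_t$. By Lemma~\ref{lm:unique}, these polynomials have pairwise distinct initial monomials. Hence they form a $K$-basis of $L_t$, and their initial monomials form a $K$-basis of $\ini_<L_t$. As this holds for every $t$, the set $B_t$ is a basis of $L_t/L_{t+1}$, and its initial monomials are a basis of $\ini_<L_t/\ini_<L_{t+1}$.

Finally, let $D$ be noncrossing. By (\ref{eq:ann}), multiplication by $f_D$ and by $m_D$ defines $S$-linear maps from the right-hand sides in the statement to the left-hand sides. Each map sends a spanning set, the monomials outside $I_G+Q_D$, bijectively onto a basis. So both are isomorphisms.
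\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be either $S/J_G^k$ or $S/\ini_<(J_G^k)$. If $N$ is the number of diagrams of size less than $k$, then $L_0=S$ and $L_N=J_G^k$. By Lemma~\ref{lm:filtration}, $M$ has a finite filtration with one factor $M_D$ for each noncrossing diagram $D$ with $|D|\leq k-1$.

No edge covers an endpoint of a maximal clique. Hence deleting $W(D)$ from $G$ and renumbering the other vertices in order leaves an $r$-chain on $n-|W(D)|$ vertices. Up to the shift by $2|D|$, the module $M_D$ is one of the two rings attached to this $r$-chain in Theorem~\ref{th:EHH}. So it is Cohen-Macaulay of dimension $n+1-|W(D)|$, and (\ref{eq:CM}) gives
\[
\pd M_D=n-1+|W(D)|,\qquad \reg M_D=r+2|D|.
\]

The edges of $D$ lie in at most $k-1$ maximal cliques, and those in $F_j$ can cover only the $d_j-1$ interior vertices of $F_j$. Thus
\[
|W(D)|\leq\mu:=\sum_{j=1}^{\min\{k-1,r\}}(d_j-1).
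\]
Consequently, every factor satisfies
\[
\pd M_D\leq p:=n-1+\mu,\qquad \reg M_D\leq\rho:=r+2(k-1).
\]
Both bounds are attained by a single noncrossing diagram $D$: take the longest edge of each $F_j$ with $j\leq\min\{k-1,r\}$ and, if $k-1>r$, repeat one of them until there are $k-1$ edges. For this diagram, $\beta_{p,p+\rho}(M_D)>0$ by (\ref{eq:CM}). Lemma~\ref{lm:corner} now shows that $\pd M=p$, and the Auslander--Buchsbaum formula yields
\[
\depth M=2n-p=n+1-\mu.
\]
For $k\leq r$ this is (a). For $k\geq r+1$ it is (b), since $d_1+\cdots+d_r=n-1$.
\end{proof}

The argument also covers disconnected graphs, which are treated in \cite[Proposition 2.6]{ERT}.

\begin{Proposition}\label{pr:disconnected}
Suppose that $G$ is a closed graph on $[n]$ with $c$ connected components and at least one edge, and that $J_G$ is Cohen-Macaulay. Let $d_1+1\geq\cdots\geq d_r+1$ be the sizes of its maximal cliques with at least two vertices. Then, for every $k\geq1$,
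\[
\depth\frac{S}{J_G^k}=\depth\frac{S}{\ini_<(J_G^k)}=n+c-\sum_{j=1}^{\min\{k-1,r\}}(d_j-1).
\]
For $k\geq r+1$ this number is $r+2c$.
\end{Proposition}

\begin{proof}
The ring $S/J_G$ is the tensor product over $K$ of the rings of the components, so each of these is Cohen-Macaulay. Renumber the vertices so that every component is an interval, keeping the order within each component, and transport the monomial order along the renumbering. Then $(*)$ holds and $\ini_<f_{ij}=x_iy_j$ for all edges, so Lemma~\ref{lm:filtration} applies.

Each factor $M_D$ is now a shifted tensor product of $c$ rings as in Theorem~\ref{th:EHH}, where an isolated vertex contributes a polynomial ring in two variables. Hence $M_D$ is Cohen-Macaulay of dimension $n+c-|W(D)|$ and regularity $r+2|D|$. The last paragraph of the preceding proof applies with $p=n-c+\mu$ and $d_1+\cdots+d_r=n-c$.
\end{proof}

\begin{Remark}
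The basis of $\ini_<L_N$ found in Lemma~\ref{lm:filtration} consists of monomials $wm_D$ with $|D|\geq k$. So for the graphs considered here, the equality $\ini_<(J_G^k)=I_G^k$ is a by-product of the proof.
\end{Remark}

\section{Regularity}\label{S:Reg}

The Betti number used above lies in the last column and in the last row of the Betti table, so it determines the regularity as well.

\begin{Corollary}
Let $G$ be as in Proposition~\ref{pr:disconnected} and let $k\geq1$. Then
\[
\reg\frac{S}{J_G^k}=\reg\frac{S}{\ini_<(J_G^k)}=r+2(k-1).
\]
If $\rho$ denotes this number and $p$ is the common projective dimension, then
\[
\beta_{p,p+\rho}(S/J_G^k)=\beta_{p,p+\rho}(S/\ini_<(J_G^k))>0.
\]
\end{Corollary}

\begin{proof}
For both modules, Lemma~\ref{lm:corner} gave $\reg M\leq r+2(k-1)$ and $\beta_{p,p+r+2(k-1)}(M)>0$, which proves the first claim. Corresponding factors of the two filtrations are Cohen-Macaulay with the same Hilbert series. By (\ref{eq:CM}), they contribute equally to the sum in Lemma~\ref{lm:corner}.
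\end{proof}

The regularity formula is the Cohen-Macaulay case of \cite[Theorem 3.1 and Proposition 3.2]{ERT}. Those results hold for all closed graphs, and we do not reprove them in that generality: when two maximal cliques share an edge, the Pl\"ucker relation for a crossing may involve a minor that is not in $J_G$.

\end{document}
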